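\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,array}
\newcommand{\half}{\tfrac12}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\eA}{\mathscr{A}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\eN}{\mathscr{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\title{M2-branes, special holonomy and the triple system of Killing spinors}
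\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We study supersymmetric solutions of eleven-dimensional supergravity with the Poincaré symmetry of a planar M2-brane, with no ansatz for the flux, the warp factor or the Killing spinors.  If the solution is asymptotically conical and the warp factor tends to zero at its other ends, then one Killing spinor forces the transverse space to be conformal to a manifold of special holonomy, and every $\AdS_4$ horizon is of Freund--Rubin type.  With no global hypothesis, the Killing spinors form a positive-definite 3-Lie algebra.  We use it to show that a solution with $\eN\geq5$ is an M2-brane on a flat space with self-dual flux, or is locally a half-BPS solution of Bena--Warner and Lin--Lunin--Maldacena, or has at least three central charges.
\end{abstract}
\maketitle

\section{Introduction}

A dictionary between M2-brane geometries and three-dimensional field theories needs a list of the geometries.  The standard list \cite{AFHS,MP} is reviewed by Figueroa-O'Farrill in \cite{FO}.  One places the branes at the apex of a Ricci-flat cone with $\eN$ parallel spinors.  The link of the cone has weak $G_2$ holonomy for $\eN{=}1$, is Sasaki-Einstein for $\eN{=}2$, is 3-Sasakian for $\eN{=}3$ and is a quotient of $S^7$ for $\eN\geq4$.

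This list comes from an ansatz, in which the Killing spinors are chiral on the transverse space and the flux is purely electric.  Supersymmetry does not demand either property.  The warped $\eN{=}2$ vacua of \cite{CPW,GMPS} violate both, and so do the half-BPS mass-deformed M2-branes of Bena and Warner \cite{BW} and Lin, Lunin and Maldacena \cite{LLM}.

The ansatz has since been justified for $\AdS_4$ solutions with enough supersymmetry: by Haupt, Lautz and Papadopoulos \cite{HLP} for $\eN\geq5$ and recently by Conti \cite{Conti} for $\eN\geq3$.  Less is known when one assumes only the Poincaré symmetry of the brane.  The conditions for one Killing spinor were analysed in \cite{MS} and the structures defined by two in \cite{CMP,BL}.  At the other extreme, solutions with $\eN\geq9$ are flat \cite{LP}.  Even for the mass-deformed $\eN{=}6$ Chern--Simons theory, Cheon, Kim and Kim \cite[\S2.3]{CKK} had to assume that all the dual geometries are quotients of those in \cite{LLM}.

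This paper has two parts, and neither assumes conformal symmetry.  The first is global and covers every $\eN\geq1$.  After setting up the equations in Section~\ref{sec:backgrounds}, we show in Section~\ref{sec:global} that the boundary conditions of an M2-brane force the Killing spinors to be chiral (Theorem~\ref{thm:global}).  The list in \cite{FO} therefore contains every $\AdS_4$ horizon of such a configuration, whatever the flux.  This includes $\eN{=}1,2$, where other $\AdS_4$ vacua exist.

The second part, Section~\ref{sec:triple}, is local.  The Killing spinors of any background form a 3-Lie algebra, the same kind of triple system which governs the $\eN{=}8$ Chern--Simons theory.  If the supersymmetry algebra is the unextended Poincaré superalgebra and $\eN\geq3$, then the transverse space is conformally hyperkähler (Theorem~\ref{thm:three}).  The $\AdS_4$ case of this is Conti's theorem.  For $\eN\geq5$ we obtain a trichotomy with no further hypothesis (Theorem~\ref{thm:main}).  Its main ingredient is that a nonabelian triple system determines the solution up to a linear equation, which proves the local part of the assumption in \cite{CKK}.

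\section{Poincaré-invariant backgrounds}
\label{sec:backgrounds}

\subsection{Field equations}

By a \textbf{background} we mean a smooth solution of eleven-dimensional supergravity of the form
\begin{equation}
  g = w^{\frac23}\, ds^2(\RR^{2,1}) + w^{-\frac13}\, h, \qquad G = \dvol(\RR^{2,1})\wedge E + F.
\end{equation}
Here $(M,h)$ is a connected riemannian spin 8-manifold, not necessarily complete, $w$ is a positive function on $M$, $E$ is a closed 1-form and $F$ is a closed 4-form.  Norms and derivatives refer to $h$, which we use to identify vectors and 1-forms.  Dilating $\RR^{2,1}$ \textbf{rescales} the data to $(c^3w,\,ch,\,c^3E,\,F)$.

The field equations are $\mathrm{Ric}(X,Y) = \half\ip{\iota_XG}{\iota_YG} - \tfrac16|G|^2g(X,Y)$ and $d{*G} = \pm\half G\wedge G$.  The first of these along $\RR^{2,1}$ and the second along $M$ read
\begin{equation}
  \label{eq:warp}
  \nabla^2\log w = w^{-2}|E|^2 + \half w|F|^2, \qquad \Div(w^{-2}E) = \pm\half\ip{F}{*F}.
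\end{equation}
Put $P = \half(dw+E)$ and $Q = \half(dw-E)$.  Since $|\ip{F}{*F}|\leq|F|^2$, for either sign we obtain
\begin{equation}
  \label{eq:sub}
  \Div P \geq 2|P|^2/w, \qquad \Div Q \geq 2|Q|^2/w.
\end{equation}
These are the analogues of an identity of Giddings, Kachru and Polchinski \cite{GKP}.  Note that $P=Q=0$ implies $G=0$, by \eqref{eq:warp}.

\subsection{Killing spinors}

We use the Clifford convention $X\cdot X=|X|^2$.  The real spinor bundle of $M$ is $\Delta_+\oplus\Delta_-$, with chirality operator $\tau$, and vectors act on it symmetrically.  Self-dual 4-forms annihilate $\Delta_-$ and act on $\Delta_+$ as the traceless symmetric endomorphisms, and vice versa for anti-self-dual ones.  We orient $M$ so that the unit volume form of $\RR^{2,1}$ acts on eleven-dimensional spinors as $-\tau$.

The Killing spinor equation is $\nabla^g_X\varepsilon + \tfrac1{24}(3G\cdot X - X\cdot G)\cdot\varepsilon=0$, and we consider solutions which are invariant under the translations of $\RR^{2,1}$.  Let $\phi=\tfrac13\log w$, $f=E/w$ and $\bar h=w^{-1/3}h$.  In the Clifford algebra of $\bar h$, the form $G$ acts as $F-\tau f$, and the equation along $\RR^{2,1}$ is
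\begin{equation*}
  (6\,d\phi + 2\tau f + F)\cdot\varepsilon=0.
\end{equation*}
Adding $\tfrac1{24}X$ times this to the equation along $X\in TM$ gives
\begin{equation*}
  \bar\nabla_X\varepsilon + \tfrac14 X\cdot d\phi\cdot\varepsilon - \tfrac14 f(X)\tau\varepsilon + \tfrac18 F\cdot X\cdot\varepsilon = 0.
\end{equation*}
Now $\bar\nabla_X=\nabla_X-\tfrac14(X\wedge d\phi)\cdot{}$.  The $\bar h$-action of a vector is $w^{-1/6}$ times its $h$-action, and that of a $k$-form is $w^{k/6}$ times its $h$-action.  Write $\varepsilon=\zeta\otimes w^{-1/3}\psi$, where $\zeta$ is a constant spinor on $\RR^{2,1}$ and $\psi=(\alpha,\beta)$ is a section of $\Delta_+\oplus\Delta_-$.  With $\Phi=-\tfrac14w^{3/2}F$ the equations become
\begin{align}
  \label{eq:diff}
  2w\nabla_X\alpha &= P(X)\alpha+\Phi\cdot X\cdot\beta, & 2w\nabla_X\beta &= Q(X)\beta+\Phi\cdot X\cdot\alpha,\\
  \label{eq:alg}
  \Phi\cdot\alpha &= P\cdot\beta, & \Phi\cdot\beta &= Q\cdot\alpha.
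\end{align}
This is a rearrangement of the system in \cite{MS}.  We call its solutions \textbf{Killing spinors}, denote their space by $S$ and put $\eN=\dim S$, so that there are $2\eN$ Poincaré supercharges.  We write $\Phi^\pm$ for the action of $\Phi$ on $\Delta_\pm$.

\subsection{Bilinears}

Let $\psi,\psi'\in S$.  Equations \eqref{eq:diff} and \eqref{eq:alg} give
\begin{equation*}
  2w\,X\ip{\alpha}{\alpha'} = 2P(X)\ip{\alpha}{\alpha'} + \ip{X\cdot\beta}{P\cdot\beta'} + \ip{X\cdot\beta'}{P\cdot\beta} = 2P(X)\ip{\psi}{\psi'},
\end{equation*}
and similarly for $\ip{\beta}{\beta'}$ with $Q$ in place of $P$.  Since $P+Q=dw$, the function $(\psi,\psi')=\ip{\psi}{\psi'}/w$ is constant.  It is a positive-definite inner product on $S$.  For a unit Killing spinor, $p=|\alpha|^2$ and $q=|\beta|^2$ obey
\begin{equation}
  \label{eq:pq}
  p+q=w, \qquad dp=P, \qquad dq=Q.
\end{equation}

Define a vector field $W(\psi,\psi')$ by $\ip{W(\psi,\psi')}{Y}=2w^{-1/2}\ip{Y\cdot\alpha}{\beta'}$.  When we differentiate it, the terms in $P$ and $Q$ cancel against the derivative of $w^{-1/2}$, leaving
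\begin{equation}
  \label{eq:dW}
  w^{3/2}\ip{\nabla_XW(\psi,\psi')}{Y} = \ip{Y\cdot\beta'}{\Phi\cdot X\cdot\beta} + \ip{Y\cdot\alpha}{\Phi\cdot X\cdot\alpha'}.
\end{equation}
Split $W=V+Z$ into its symmetric and skew-symmetric parts in $\psi,\psi'$.  The right-hand side of \eqref{eq:dW} is unchanged when $(X,\psi)$ and $(Y,\psi')$ are exchanged.  Hence \emph{$V(\psi,\psi')$ is a closed 1-form and $Z(\psi,\psi')$ is a Killing vector field}.  For a unit Killing spinor, the length $\lambda$ of $V(\psi,\psi)$ is given by
\begin{equation}
  \label{eq:lambda}
  \lambda^2=4pq/w.
\end{equation}

\subsection{Chiral Killing spinors}
\label{sec:chiral}

Suppose that a nonzero Killing spinor has $\beta=0$ everywhere.  (The case $\alpha=0$ follows by reversing the orientations of $\RR^{2,1}$ and $M$.)  Then \eqref{eq:diff} and \eqref{eq:alg} say that
\begin{equation}
  \label{eq:chiral}
  E=dw, \qquad F=*F, \qquad \nabla(w^{-1/2}\alpha)=0, \qquad F\cdot\alpha=0,
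\end{equation}
and \eqref{eq:warp} becomes $\nabla^2w^{-1}=-\half|F|^2$.  These are the well-known warped special holonomy backgrounds \cite{BB,Becker}.

If there are $\eN$ such spinors, then the holonomy of $h$ fixes them, and $F$ is a traceless symmetric endomorphism of their orthogonal complement in $\Delta_+$.  The stabiliser of five spinors in $\fso(8)$ is an $\fso(3)$, spanned by the Kähler forms $\omega_1,\omega_2,\omega_3$ of $\RR^8=\HH^2$.  For $\eN\geq5$ the curvature is thus $\sum k^{ab}\omega_a\otimes\omega_b$ with $k^{ab}$ symmetric.  The six forms $\omega_a\wedge\omega_b$ are linearly independent, so the Bianchi identity makes $h$ flat.  The allowed fluxes are the traceless combinations of these six forms.  For $\eN{=}6$ only the real and imaginary parts of the $(4,0)$-form $(\omega_1+i\omega_2)^2$ remain, and $dF=0$ makes its coefficient holomorphic.  Seven spinors force $F=0$, and then the holonomy fixes an eighth.  Table~\ref{tab:chiral} lists all the cases.

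\begin{table}[h!]
  \centering
  \caption{Backgrounds with $\eN$ Killing spinors of one chirality}
  \begin{tabular}{|>{$}c<{$}|c|l|}\hline
    \eN & Restricted holonomy in & Closed 4-form $F$\\\hline
    8 & $1$ & $0$\\
    6 & $1$ & real part of a holomorphic 4-form\\
    5 & $1$ & traceless combination of the $\omega_a\wedge\omega_b$\\
    4 & $\Sp(1)\times\Sp(1)$ & in $\Lambda^2_-\otimes\Lambda^2_-$\\
    3 & $\Sp(2)$ & primitive $(2,2)$ in every complex structure\\
    2 & $\SU(4)$ & primitive $(2,2)$\\
    1 & $\Spin(7)$ & in $\Lambda^4_{27}$\\\hline
  \end{tabular}
  \label{tab:chiral}
\end{table}

\section{Supersymmetric M2-brane configurations}
\label{sec:global}

The elementary M2-brane has $w=(1+k/r^6)^{-1}$ on a cone, so $w$ tends to $1$ at infinity and to $0$ at the horizon.  We keep only this boundary behaviour.  An \textbf{M2-brane configuration} is a background with $G\neq0$ which satisfies the following conditions.
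\begin{enumerate}
\item $M$ has an end $M_\infty\cong(r_0,\infty)\times L$, with $(L,g_L)$ closed and connected, on which $h$ approaches the cone $h_C=dr^2+r^2g_L$.  Precisely, as $r\to\infty$,
  \begin{equation*}
    |h-h_C|+r|\nabla^Ch|\to0, \qquad w\to1, \qquad r|F|\to0.
  \end{equation*}
  If $L$ is the unit sphere $S^7$ we ask that $r^7|F|\to0$.
\item The warp factor tends to zero at all other ends: for all $\delta>0$ and $R>r_0$, the set $\{w\geq\delta\}\setminus\{r>R\}$ is compact.
\end{enumerate}
Nothing is assumed about the topology of $M$, or about the number or nature of the other ends.  The stronger decay for $S^7$ allows for the decaying harmonic 4-forms on the end of $\RR^8$, which are $O(r^{-8})$.

\begin{theorem}
  \label{thm:global}
  All Killing spinors of an M2-brane configuration are chiral, and they have the same chirality.  Hence every M2-brane configuration with $\eN\geq1$ appears in Table~\ref{tab:chiral}.
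\end{theorem}

\begin{proof}
  Let $\psi$ be a unit Killing spinor and $V=V(\psi,\psi)$.  Far out on $M_\infty$, the length $\lambda$ of $V$ is bounded and \eqref{eq:dW} gives $|\nabla V|=O(|F|)$.  We first show that $\lambda\to0$ at infinity.

  Suppose that $L$ is not the unit sphere and that $\lambda\not\to0$.  Scale a suitable sequence of annuli $R<r<2R$ to unit size.  Since $r|\nabla V|\to0$, the Arzelà--Ascoli theorem gives a nonzero parallel vector field on an annulus of the cone.  Such a field has the form $u\,\partial_r+r^{-1}\operatorname{grad}_Lu$, where $u$ is a function on $L$ with $\operatorname{Hess}u=-u\,g_L$.  By Obata's theorem \cite{Obata}, the only closed connected manifold with a nonzero such function is the unit sphere.  This is a contradiction.

  If $L$ is the unit sphere, then $|\nabla V|=o(r^{-7})$, so $\lambda$ has a limit.  Suppose that the limit is positive.  By \eqref{eq:lambda} we have $p,q\geq\lambda^2/4$, so $p$ and $q$ are bounded below near infinity.  Then \eqref{eq:alg} gives $|P|+|Q|=o(r^{-7})$.  Choose a regular value $\delta>0$ of $q$ smaller than that lower bound.  The domain $D_R=\{q\geq\delta\}\setminus\{r>R\}$ is compact, because $q\leq w$.  For large $R$, the inequality \eqref{eq:sub} and the divergence theorem give
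  \begin{equation*}
    \int_{D_R}\frac{2|Q|^2}{w} + \int_{\{q=\delta\}}|Q| \leq \int_{\{r=R\}}|Q|,
  \end{equation*}
  and the right-hand side tends to zero.  Hence $\{q=\delta\}$ is empty, so $q>\delta$ on all of $M$, and $Q=0$.  In the same way $P=0$, contradicting $G\neq0$.

  So $pq\to0$ and $p+q\to1$ at infinity.  As $L$ is connected, one of $p$ and $q$ tends to zero, say $q$.  At the other ends $q\leq w$ tends to zero as well, so $\{q\geq\delta\}$ is compact for every $\delta>0$.  By \eqref{eq:sub} and \eqref{eq:pq}, $q$ is subharmonic.  The maximum principle gives $q=0$, so $\psi$ is chiral.  Finally, Killing spinors of both chiralities would give $P=Q=0$, which is excluded.
\end{proof}

To discuss horizons, define a \textbf{scaling limit} of a background to be a smooth limit, on a connected manifold, of rescaled open subsets of it.  Equations \eqref{eq:diff} are parallel transport equations, so an orthonormal basis of $S$ has a subsequence converging to $\eN$ orthonormal Killing spinors of the limit.  The most general warped $\AdS_4$ solution with internal space $L'$ has, in our variables,
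\begin{equation}
  \label{eq:ads}
  w=e^{3A}t^{-3}, \qquad h=w\,(dt^2+t^2g_{L'}), \qquad E=k\,t^{-4}dt,
\end{equation}
with $k$ constant and with $A$ and $F$ pulled back from $L'$.

\begin{corollary}
  \label{cor:horizon}
  Suppose that a warped $\AdS_4$ solution with closed internal space is a scaling limit of an M2-brane configuration with $\eN\geq1$.  Then it is a Freund--Rubin solution whose internal space has at least $\eN$ real Killing spinors.
\end{corollary}

\begin{proof}
  The conditions \eqref{eq:chiral} pass to the limit.  The equation $E=dw$ makes $A$ constant.  A self-dual form with no $dt$ component vanishes, so $F=0$.  In terms of $r=2e^{3A/2}t^{-1/2}$, the metric $h$ is now the cone over $(L',\tfrac14g_{L'})$.  It has $\eN$ parallel spinors of one chirality, and these correspond to real Killing spinors on the link \cite{Baer}.
\end{proof}

In particular, the flux vacua of \cite{CPW,GMPS} are not horizons of any supersymmetric M2-brane configuration.

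\section{Killing spinors and triple systems}
\label{sec:triple}

From now on we make no global assumptions.

\subsection{The triple product}

We need one result about eleven-dimensional supergravity \cite{GP,FMP}.  The Dirac current $K$ of a Killing spinor $\varepsilon$ preserves $g$ and $G$, and it satisfies $\eL_K\varepsilon=0$.  Here $\eL_K=\nabla_K+\tfrac14dK\cdot{}$ is the spinorial Lie derivative.

Take $\varepsilon=w^{-1/3}(\zeta\otimes\psi+\zeta'\otimes\psi')$ with $\zeta,\zeta'$ linearly independent.  The part of $K$ along $\RR^{2,1}$ is a translation, because the inner products on $S$ are constant.  The part along $M$ has components proportional to $w^{-1/2}\ip{\psi}{\tau Y\cdot\psi'}$, so it is a nonzero constant multiple of $Z(\psi,\psi')$.  Therefore $Z(\psi,\psi')$ preserves $w$, $h$, $E$ and $F$, and it annihilates $\psi$ and $\psi'$.  We may thus define
\begin{equation}
  [\psi,\psi',\psi''] := \eL_{Z(\psi,\psi')}\psi''\in S.
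\end{equation}

\begin{proposition}
  This product makes $S$ into a positive-definite metric 3-Lie algebra.
\end{proposition}

\begin{proof}
  The product vanishes when any two arguments agree, so it is totally skew-symmetric.  The operator $\eL_K$, with $K=Z(\psi,\psi')$, preserves the inner product on $S$.  Since $Z$ is built from fields which $K$ preserves,
  \begin{equation}
    \label{eq:equiv}
    [K,Z(\chi,\chi')] = Z(\eL_K\chi,\chi')+Z(\chi,\eL_K\chi').
  \end{equation}
  Letting both sides act on $S$ shows that $\eL_K$ is a derivation of the product, which is the fundamental identity.
\end{proof}

The abstract relation between Poincaré superalgebras and triple systems is studied in \cite{dM}, and the non-centrally extended superalgebra of the solutions of \cite{LLM} is discussed in \cite{LM}.  Our purpose is to recover the geometry from the algebra.

Let $\fk$ be the Lie algebra spanned by the $Z(\psi,\psi')$.  We call those of its elements which annihilate $S$ \textbf{central charges}.  By \eqref{eq:equiv} they commute with all of $\fk$.

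Every positive-definite metric 3-Lie algebra is an orthogonal sum of ideals which are either abelian or copies of $A_4$ \cite{Nagy,Papadopoulos,GG}.  Here $A_4$ has an orthonormal basis with $[\psi_i,\psi_j,\psi_k]=m\,\epsilon_{ijkl}\psi_l$ for some $m\neq0$.  For any such ideal of $S$,
\begin{equation}
  \label{eq:mixed}
  Z(A_4,A_4^\perp)=0.
\end{equation}
Indeed, if $\psi_0\perp A_4$ then $Z(\psi_k,\psi_0)$ is a central charge.  Hence \eqref{eq:equiv} gives $0=[Z(\psi_i,\psi_j),Z(\psi_k,\psi_0)]=m\,\epsilon_{ijkl}Z(\psi_l,\psi_0)$.

\subsection{The unextended superalgebra}

The equation $Z(\psi_0,\psi)=0$ is easily solved at a point using the octonions.  Identify $TM$, $\Delta_+$ and $\Delta_-$ with $\OO$ there, so that $X\cdot\alpha=X\alpha$ and $X\cdot\beta=\bar X\beta$.  Then $W(\psi,\psi')=2w^{-1/2}\beta'\bar\alpha$.

Let $\psi_0$ be a unit Killing spinor with $pq\neq0$ at this point.  Since $\Spin(8)$ is transitive on pairs of unit spinors of opposite chirality, we may assume that $\psi_0=(\sqrt p,\sqrt q)$.  Then $Z(\psi_0,\psi)=0$ if and only if, for some $a\in\OO$,
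\begin{equation}
  \label{eq:psia}
  \psi=\psi_a:=(\sqrt p\,a,\sqrt q\,\bar a).
\end{equation}
For such spinors,
\begin{equation}
  \label{eq:Wab}
  (\psi_a,\psi_b)=\ip{a}{b} \qquad\text{and}\qquad W(\psi_a,\psi_b)=\lambda\,\bar b\,\bar a.
\end{equation}

\begin{theorem}
  \label{thm:three}
  If $Z$ vanishes on a subspace $S_0\subset S$ of dimension at least three, then $S_0$ consists of chiral spinors of one chirality.  In particular $h$ is hyperkähler and \eqref{eq:chiral} holds, up to orientation.
\end{theorem}

\begin{proof}
  Suppose that a unit $\psi_0\in S_0$ has $pq\neq0$ at some point.  Extend it to an orthonormal triple in $S_0$.  The other two spinors are $\psi_a$ and $\psi_b$ at that point, with $a,b$ imaginary and orthonormal.  Then $Z(\psi_a,\psi_b)=\lambda\,ba\neq0$, a contradiction.  So $pq=0$ everywhere.  As $p+q>0$ and $M$ is connected, $\psi_0$ is chiral.  Finally, a vector space is not the union of two proper subspaces, so only one chirality occurs.
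\end{proof}

Let us see how this contains the $\AdS_4$ results.  For the Poincaré supercharges of a solution \eqref{eq:ads}, the spinor $w^{-1/2}\psi$ is independent of $t$.  Hence $Z=u\,\partial_t+t^{-1}Z'$, where $u$ is a function and $Z'$ a vector field on $L'$.  Killing's equation for $h/w$ gives $Z'=\operatorname{grad}u$, and $Z(w)=0$ gives $u=\ip{du}{dA}_{L'}$.  If $L'$ is closed, $u$ vanishes at its extrema, so $Z=0$.  For $\eN\geq3$, Theorem~\ref{thm:three} and the proof of Corollary~\ref{cor:horizon} then show that $L'$ is 3-Sasakian, as found in \cite{Conti}.  The $\eN{=}2$ vacua of \cite{CPW,GMPS} also have $Z=0$, so three cannot be lowered to two.

\subsection{Abelian triple systems}

If $S$ is abelian, then $\fk$ is an abelian Lie algebra of central charges.

\begin{proposition}
  \label{prop:abelian}
  If $S$ is abelian and $\eN\geq5$, then either $\fk=0$ or $\dim\fk\geq3$.
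\end{proposition}

\begin{proof}
  We first show that any two 2-forms $\sigma_1,\sigma_2$ on $\RR^5$ vanish on a common 3-plane.  Let $\sigma(t)=\sigma_1+t\sigma_2$.  The vector $v(t)$ dual to $\sigma(t)\wedge\sigma(t)$ lies in the kernel of $\sigma(t)$ and is quadratic in $t$.  For $t\neq t'$, both $\sigma(t)$ and $\sigma(t')$ vanish on the pair $v(t),v(t')$.  So $\sigma_1$ and $\sigma_2$ vanish on the span of the $v(t)$.  This span is three-dimensional for $\sigma(t)=(e^1+te^2)\wedge e^4+(e^2+te^3)\wedge e^5$, and hence for a dense set of pairs.  Compactness of the grassmannian gives the claim for all pairs.

  Now let $\dim\fk\leq2$.  On a five-dimensional subspace of $S$, the map $Z$ is a pair of 2-forms, so it vanishes on a 3-plane $S_0$.  By Theorem~\ref{thm:three} we may assume that $\beta=0$ on $S_0$.  Suppose that some $\psi'\in S$ has $\beta'\neq0$ at a point.  Then the vectors $Z(\psi,\psi')=w^{-1/2}\beta'\bar\alpha$, for $\psi\in S_0$, span three dimensions there, which is impossible.  So $\beta=0$ on all of $S$, and $Z=0$.
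\end{proof}

The bound is attained by the M5-brane, for which $\eN{=}8$ and $\fk$ consists of the three remaining translations along the brane.

\subsection{Nonabelian triple systems}

The mass-deformed M2-branes of \cite{BW,LLM} depend on two functions $z$ and $U$ of two variables $x,\rho$.  With ${\star}dx=d\rho$ and ${\star}d\rho=-dx$, these obey the linear equation
\begin{equation}
  \label{eq:linear}
  \rho\,dU=-{\star}dz.
\end{equation}
Define $\lambda$ and $r_\pm$ by $r_\pm^2=\lambda^2(\half\pm z)$ and $r_+r_-=\rho$.  In the form given in \cite[(2.11)]{CKK}, with unit mass parameter, the solution is
\begin{equation}
  \label{eq:LLM}
  \begin{aligned}
    h &= \lambda^{-2}(dx^2+d\rho^2)+r_+^2\,ds^2(S^3_+)+r_-^2\,ds^2(S^3_-),\\
    w^{-1} &= \lambda^{-2}-\lambda^2U^2, \qquad E=d(w\lambda^2U),\\
    F &= \sum_\pm\left(U\,d(r_\pm^4)\pm\lambda^{-2}(r_\pm/r_\mp)^3\,{\star}d(r_\mp^4)\right)\wedge\dvol(S^3_\pm).
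  \end{aligned}
\end{equation}
It was found by imposing sixteen supercharges and $\SO(4)\times\SO(4)$ symmetry.  We impose neither.

\begin{theorem}
  \label{thm:LLM}
  Let $S$ be nonabelian and $\eN\geq5$.  Then, after a rescaling, the background is given by \eqref{eq:linear} and \eqref{eq:LLM} near every point of a dense open subset of $M$.
\end{theorem}

\begin{proof}
  Choose an ideal $A_4$ with basis $\psi_1,\dots,\psi_4$ and a unit spinor $\psi_0\perp A_4$.  Rescaling multiplies $m$ by $c$, so we may assume that $m=2$.  Write $Z_{ij}=Z(\psi_i,\psi_j)$, and similarly for $V$.  The $Z_{ij}$ span a copy of $\fso(4)$ which annihilates $\psi_0$.  It therefore preserves the functions $p$, $q$ and $\lambda$ associated with $\psi_0$.

  At a point where $pq=0$, equation \eqref{eq:mixed} forces the $\psi_i$ to have the same chirality as $\psi_0$, so $Z_{12}$ vanishes there.  The zeros of a nonzero Killing field are nowhere dense, so we may work where $pq\neq0$.  By \eqref{eq:psia},
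  \begin{equation*}
    \psi_0=(\sqrt p,\sqrt q), \qquad \psi_i=(\sqrt p\,e_i,-\sqrt q\,e_i),
  \end{equation*}
  with $e_1,\dots,e_4$ orthonormal imaginary octonions.  Let $n$ be the tangent vector $1\in\OO$ and let $R_i$ be right multiplication by $e_i$.  By \eqref{eq:Wab},
  \begin{equation*}
    V_{00}=\lambda n, \qquad V_{0i}=-\lambda e_i, \qquad Z_{ij}=\lambda R_iR_jn \quad (i\neq j).
  \end{equation*}
  The $R_i$ are anticommuting orthogonal complex structures.  They generate the algebra $\HH(2)$, which acts irreducibly on $\RR^8$.  The product $\Omega=R_1R_2R_3R_4$ is a symmetric involution which anticommutes with each $R_i$.  Let $\Sigma_\pm$ be its eigenspaces and $n_\pm$ the components of $n$ in them.

  \emph{Step 1: orbits and coordinates.}  Locally $V_{00}=dx$, and $x$ is $\fso(4)$-invariant because $Z_{ij}\perp n$.  For $(ijkl)$ an even permutation of $(1234)$, put
  \begin{equation*}
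    y_l=\half\ip{Z_{ij}}{V_{0k}}=-\half\lambda^2\ip{e_l}{\Omega n}.
  \end{equation*}
  As $V_{0k}$ is closed, Cartan's formula gives $dy_l=\half\eL_{Z_{ij}}V_{0k}=V_{0l}=-\lambda e_l$.  It follows that $Z_{ij}(y_k)=2\epsilon_{ijkl}y_l$, so $\rho=|y|$ is invariant.  We restrict to the dense open set where $\rho\neq0$.  There $\Omega n\neq\pm n$, so
  \begin{equation*}
    n=\cos\theta\,\nu_++\sin\theta\,\nu_-, \qquad 0<\theta<\tfrac\pi2,
  \end{equation*}
  with $\nu_\pm\in\Sigma_\pm$ unit vectors.  Let $T_\pm=\Sigma_\pm\cap\nu_\pm^\perp$ and $\Pi=\operatorname{span}(\nu_+,\nu_-)$.

  The two $\fsu(2)$ ideals of $\fso(4)$ are spanned by
  \begin{equation*}
    \half(Z_{12}\mp Z_{34})=\lambda R_1R_2n_\pm
  \end{equation*}
  and their cyclic permutations in $1,2,3$.  Each triple acts on $A_4$ by complex structures, so it has the commutation relations of the unit imaginary quaternions, up to sign.  Each is also an orthogonal basis of $T_\pm$, with lengths $r_+=\lambda\cos\theta$ and $r_-=\lambda\sin\theta$ respectively.  So the orbits are locally products of round 3-spheres of radii $r_\pm$, with normal space $\Pi$.

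  The gradient of $\rho$ has length $\lambda$ and lies both in $\Pi$ and in the span of the $e_l$.  It is therefore proportional to $\nu=\sin\theta\,\nu_+-\cos\theta\,\nu_-$, and $\nu$ lies in that span.  Since $\Omega n=\cos2\theta\,n+\sin2\theta\,\nu$, we get $\sum y_le_l=-\half\lambda^2\sin2\theta\,\nu$.  Thus
  \begin{equation}
    \label{eq:rho}
    \rho=\half\lambda^2\sin2\theta=r_+r_-, \qquad d\rho=\lambda\nu.
  \end{equation}

  \emph{Step 2: the metric.}  Let $B=q\Phi^++p\Phi^-$, a traceless symmetric endomorphism of $\OO$.  For imaginary $X$ and $Y$, equation \eqref{eq:dW} applied to $V_{00}$ and to $Z(\psi_0,\psi_i)=0$ gives
  \begin{equation}
    \label{eq:hess}
    w^{3/2}\ip{\nabla_XV_{00}}{Y}=\ip{Y}{BX}, \qquad \ip{Y}{(BR_i+R_iB)X}=0.
  \end{equation}
  The endomorphism $C=BR_i+R_iB$ is skew-symmetric and commutes with $R_i$.  If it is nonzero, the second equation shows that its image is spanned by $1$ and $C1$.  This plane is $R_i$-invariant, so $C1=te_i$ with $t\neq0$, and $\tr(R_iC)=-2t$.  But $\tr(R_iC)=-2\tr B=0$.  Hence $B$ anticommutes with every $R_i$.  Then $\Omega B$ is symmetric and commutes with every $R_i$, so it is a scalar.  Thus $B$ is a multiple of $\Omega$, and in particular it preserves $\Pi$.

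  The gradients of $x$ and $\rho$ span $\Pi$.  Since they are orthogonal, their Lie bracket is $-2\lambda\nabla_\nu V_{00}$.  By \eqref{eq:hess} this is orthogonal to $T_\pm$, so $\Pi$ is integrable.  Together with Step 1, this gives the metric in \eqref{eq:LLM}, with $z=\half\cos2\theta$.

  \emph{Step 3: the flux.}  From here on juxtaposition denotes the Clifford product.  Let $J$ be the Clifford volume element of $\Sigma_+$, and let $\eA=\operatorname{span}(\alpha_1,\dots,\alpha_4)$.  The involution $J$ splits $\Delta_+$ into two 4-planes.  Each summand of $\Lambda^2\Sigma_+=\fsu(2)\oplus\fsu(2)$ acts on one of them as the imaginary quaternions and annihilates the other.

  For $X,X'\in\Sigma_+$ we have $\ip{X\alpha_0}{X'\alpha_i}=p\ip{X}{R_iX'}=0$.  So $\Lambda^2\Sigma_+\cdot\alpha_0$ is orthogonal to $\eA$, and cannot be six-dimensional.  Therefore $\alpha_0$ lies in one eigenspace of $J$, and $\eA$ is the other.  Orient $\Sigma_+$ so that $J\alpha_0=-\alpha_0$ and $J\alpha_i=\alpha_i$.  With $s=\sqrt{q/p}$, all five spinors then satisfy $\beta=-s\,nJ\alpha$.  Define
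  \begin{equation}
    \label{eq:Phi0}
    \Phi_0^+=-s\,PnJ \quad\text{on }\Delta_+, \qquad \Phi_0^-=-s^{-1}QJn \quad\text{on }\Delta_-.
  \end{equation}
  Write $J=\nu_+v$, where $v$ is the volume element of $T_+$.  Since $P,Q\in\Pi$, each $\Phi_0^\pm$ is the action of a 4-form $\mu_\pm\wedge v$ with $\mu_\pm\in\Pi$.  So $D^\pm=\Phi^\pm-\Phi_0^\pm$ are symmetric and traceless.  By \eqref{eq:alg}, they annihilate $\alpha_0,\dots,\alpha_4$ and $\beta_0,\dots,\beta_4$ respectively.  We will show that $D^\pm=0$.

  Let $K$ belong to the $\fsu(2)$ tangent to $T_+$.  From the form of the metric, $dK$ acts as $2(\ell+\sigma v/r_+)K$, where $\ell=d\log r_+$ and $\sigma=\pm1$ does not depend on $K$.  Comparing $\eL_K\psi_0=0$ with \eqref{eq:diff} gives
  \begin{equation}
    \label{eq:inv}
    \Phi^+K\beta_0=-w(\ell+\sigma v/r_+)K\alpha_0, \qquad \Phi^-K\alpha_0=-w(\ell+\sigma v/r_+)K\beta_0.
  \end{equation}
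  The element $I=\nu_+\nu_-$ squares to $-1$ and anticommutes with $\nu_+$ and $J$.  Write each $u\in\Pi$ as $u=\nu_+[u]$ with $[u]\in\RR\oplus\RR I$, so that $[n]=e^{I\theta}$.  Put $\chi=K\alpha_0$.  Then $J\chi=\chi$, $v\chi=\nu_+\chi$ and $K\beta_0=-s\,n\chi$, and we also have $nJn=-e^{-2I\theta}J$.  Equations \eqref{eq:Phi0} and \eqref{eq:inv} become
  \begin{align*}
    -s\,D^+(\nu_+e^{I\theta}\chi) &= \nu_+\kappa_+\chi, & \kappa_+ &= s^2[P]e^{-2I\theta}-w\left([\ell]+\sigma/r_+\right),\\
    D^-\chi &= \kappa_-e^{-I\theta}\chi, & \kappa_- &= sw\left(\overline{[\ell]}e^{2I\theta}-\sigma/r_+\right)-s^{-1}\overline{[Q]}.
  \end{align*}

  As $K$ varies, the spinors $\nu_+\chi$ fill the three-dimensional orthogonal complement of $\alpha_0,\dots,\alpha_4$, whereas $\nu_+I\chi\in\eA$.  The first equation is therefore $-s\cos\theta\,D^+(\nu_+\chi)=\nu_+\kappa_+\chi$.  The image of $D^+$ is orthogonal to $\eA$, so $\kappa_+$ is real and $D^+$ is a scalar on that complement.  Being traceless, $D^+=0$, and $\kappa_+=0$.

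  Likewise, the spinors $n\nu_+\chi=e^{-I\theta}\chi$ fill the complement of $\beta_0,\dots,\beta_4$, whereas $Ie^{-I\theta}\chi\in n\eA$.  Writing $\chi=e^{I\theta}(e^{-I\theta}\chi)$, the same argument gives $D^-=0$ and $\kappa_-=0$.

  \emph{Step 4: the linear equation.}  By \eqref{eq:pq} and \eqref{eq:lambda}, the equations $\kappa_\pm=0$ read
  \begin{equation}
    \label{eq:kappa}
    -\tfrac14\lambda^2[d(1/p)]=e^{2I\theta}\left([\ell]+\sigma/r_+\right), \qquad -\tfrac14\lambda^2[d(1/q)]=e^{-2I\theta}[\ell]-\sigma/r_+.
  \end{equation}
  We have $\tfrac14(1/q+1/p)=\lambda^{-2}$, and we define $U=\tfrac14(1/q-1/p)$.  The expressions for $w$ and $E=d(p-q)$ in \eqref{eq:LLM} follow at once.  Equation \eqref{eq:rho} gives
  \begin{equation*}
    d\log\lambda=\frac{d\rho}{2\rho}-\cot2\theta\,d\theta, \qquad \ell=\frac{d\rho}{2\rho}-\frac{d\theta}{\sin2\theta}, \qquad [d\rho]=-\lambda Ie^{I\theta}=-I[dx].
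  \end{equation*}
  In particular $\star$ is multiplication by $-I$.  The sum of the equations \eqref{eq:kappa} reduces to $[d\rho]=\sigma\lambda Ie^{I\theta}$, so $\sigma=-1$.  Their difference reduces to $\lambda^2[dU]=-2I[d\theta]$.  Since $dz=-2\rho\lambda^{-2}d\theta$, this is \eqref{eq:linear}.

  Finally, $\Phi^\pm=\Phi_0^\pm$ means that
  \begin{equation*}
    F=-2w^{-3/2}\Big((\mu_++\mu_-)\wedge v+{*}\big((\mu_+-\mu_-)\wedge v\big)\Big),
  \end{equation*}
  where $[\mu_+]=-s[P]e^{-I\theta}$ and $[\mu_-]=s^{-1}[Q]e^{I\theta}$.  Using $\kappa_\pm=0$ and $w^{-1/2}s^{\mp1}=\lambda^{-1}\pm\lambda U$, we find
  \begin{align*}
    -2w^{-3/2}(\mu_++\mu_-) &= 4U\,dr_++4\lambda^{-2}\,{\star}dr_-,\\
    -2w^{-3/2}(\mu_+-\mu_-) &= 4\lambda^{-2}\,dr_++4U\,{\star}dr_-.
  \end{align*}
  Now $v=r_+^3\dvol(S^3_+)$, and we may orient $S^3_-$ so that ${*}(u\wedge v)=-r_-^3\,{\star}u\wedge\dvol(S^3_-)$ for $u\in\Pi$.  This gives the flux in \eqref{eq:LLM}.
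\end{proof}

\subsection{Supersymmetry enhancement}

Combining Section~\ref{sec:chiral}, Theorem~\ref{thm:three}, Proposition~\ref{prop:abelian} and Theorem~\ref{thm:LLM}, we arrive at the following.

\begin{theorem}
  \label{thm:main}
  A background with $\eN\geq5$ belongs to exactly one row of Table~\ref{tab:main}.
\end{theorem}

\begin{table}[h!]
  \centering
  \caption{Backgrounds with $\eN\geq5$}
  \begin{tabular}{|c|c|l|}\hline
    Triple system & $\fk$ & Geometry\\\hline
    abelian & $0$ & M2-branes on a flat space, as in Table~\ref{tab:chiral}\\
    nonabelian & contains $\fso(4)$ & locally the mass-deformed M2-brane \eqref{eq:LLM}\\
    abelian & abelian, $\dim\geq3$ & invariant under the central charges\\\hline
  \end{tabular}
  \label{tab:main}
\end{table}

The solutions \eqref{eq:LLM} are half-BPS \cite{BW,LLM}.  In the second row, ten supercharges therefore imply sixteen locally.  There is no such enhancement in the first row, where the flux can leave exactly five or six chiral Killing spinors.  The third row plays no part in the holography of M2-branes.

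\begin{corollary}
  Suppose that $\eN\geq5$ and that some scaling limit of the background is an open subset of $\AdS_4\times S^7$.  Then the background belongs to one of the first two rows of Table~\ref{tab:main}.
\end{corollary}

\begin{proof}
  In the limit $h$ is flat, $w$ is proportional to $r^6$, $F=0$ and, up to orientation, $E=dw$.  By \eqref{eq:alg} and \eqref{eq:chiral}, its Killing spinors are $w^{1/2}$ times constant spinors in $\Delta_+$.  Suppose that the background belongs to the third row.  Normalise three central charges so that their 1-jets at a base point are orthonormal, and pass to a convergent subsequence.  We obtain three independent commuting Killing fields of $\RR^8$.  They preserve $r$, so they lie in $\fso(8)$, and they annihilate five spinors in $\Delta_+$.  But the stabiliser of five spinors is $\fso(3)$, which has rank one.
\end{proof}

Two classes remain open.  We have not determined the local form of the solutions with an abelian triple system and nonzero central charges, beyond the bound of Proposition~\ref{prop:abelian}.  Nor have we treated $S=A_4$, where $\eN{=}4$ and the spinor $\psi_0$ is not available.  By Theorem~\ref{thm:global}, neither class contains an M2-brane configuration in the sense of Section~\ref{sec:global}.

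\end{document}
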